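\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{\it Remark}
\newtheorem{example}{\it Example}
\def\E{\mathbb{E}}
\def\C{\mathsf{C}}
\def\Info{\mathcal{I}}
\def\ones{\mathbf{1}}
\begin{document}

\title{The exact very strong interference threshold of the $K$-user Gaussian channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when all users of a $K$-user Gaussian interference channel can operate at their interference-free capacities. For $K\geq3$, the known necessary and sufficient conditions do not meet. We start from the nested coset codes with which Padakandla and Pradhan \cite{PadPra} decode a sum of codewords, and prove that no capacity achieving codes have a sum that is cheaper to decode. It follows that the symmetric channel with cross gain $g\neq0$ and signal to noise ratio $P\geq(1+\sqrt5)/2$ is interference-free \textit{if and only if}
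\[
g^2\geq\frac{1+P}{P}\Big(1+P-\frac1{K-1}\Big).
\]
The criterion extends to unequal powers and to cross gains of product form and comparable strength. A second coding layer and a sharper converse then yield an exact corner point of the many-to-one channel.
\end{abstract}

\section{Introduction}
Suppose $K$ transmitter-receiver pairs share a Gaussian medium, and each pair wishes to communicate as fast as it could alone. Carleial \cite{Car} found that two pairs can do so when the interference is very strong: each receiver decodes the unwanted codeword and subtracts it. With unit direct gains and noise variances, power $P$ and cross gain $g\neq0$, this succeeds when $g^2\geq1+P$, and that condition is also necessary \cite{Sato,Costa}. The same strategy for $K$ pairs decodes $K-1$ unwanted codewords and needs
\begin{equation}\label{Eqn:Joint}
g^2\geq\frac{(1+P)\big((1+P)^{K-1}-1\big)}{(K-1)P},
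\end{equation}
which grows exponentially in $K$.

A receiver, however, needs only the \textit{sum} of the unwanted codewords. Sridharan, Jafarian, Vishwanath and Jafar \cite{SJVJ} exploited this with lattice codes and showed that $g^2\geq(1+P)^2/P$ suffices for every $K$. Decoding of sums also underlies the approximate capacity results of \cite{BPT,OEN} and the many-to-one results of \cite{ZhuGas}. For finite alphabets, Padakandla and Pradhan \cite{PadPra} showed how to decode a sum when the inputs have arbitrary distributions; see \cite{PSP} for interference channels and \cite{Lim} for a general theory. The converse side has lagged. To our knowledge, nothing stronger than the two-user condition $g^2\geq1+P$ was known to be necessary. Where, then, does the threshold lie? Does it depend on $K$ at all? Might a code without algebraic structure do better?

We answer these questions for every $K$ and every $P\geq\varphi$, where $\varphi=(1+\sqrt5)/2$ is about $2.1$ dB. In the ensemble of \cite{PadPra}, the sum of $m$ Gaussian-shaped codewords carries only $\frac12\log m$ more nats per symbol than one codeword. We prove that, for \textit{arbitrary} capacity achieving codes, the excess is at least $\frac12\log m$. This gives the threshold stated in the abstract (section \ref{Sec:Threshold}). It equals Carleial's at $K=2$, increases strictly with $K$, and tends to that of \cite{SJVJ}.

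Below the threshold some user has to give up rate, and one may ask how much. In section \ref{Sec:TwoLayers} we consider the many-to-one channel with all interferers at full rate. We find the exact largest rate of the remaining user over a range of gains that extends well below the threshold.

Our contribution is on the converse side. The rates we achieve can also be read off from known lattice results \cite{WNPS,NCL,NazGas,ZhuGas}. We derive them from nested coset codes because that derivation identifies the quantity which the converse must bound. Two steps of the converse are borrowed. Replacing a noisy capacity achieving codeword by a Gaussian vector goes back to Costa \cite{Costa} and was made precise by Polyanskiy and Wu \cite{PolWu}. That a user at full rate forces its receiver to resolve the interference was shown for two users in \cite{PolWu,BPS}. The new elements are the lower bounds on the information in a sum of codewords, lemmas \ref{Lem:Sum} and \ref{Lem:NoisySum}. We do not determine the threshold for $P<\varphi$.

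\section{Preliminaries and Problem statement}
We fix notation (\ref{SubSec:Notation}), state the problem (\ref{SubSec:Problem}) and recall how nested coset codes keep a sum small (\ref{SubSec:Cosets}).

\subsection{Notation}\label{SubSec:Notation}
Logarithms are natural and $\C(x)=\frac12\log(1+x)$. The letters $Z,Z',Z''$ denote standard Gaussian vectors that are independent of each other and of everything else. The blocklength is $n$. It is usually suppressed, and $o(\cdot)$ refers to $n\to\infty$ with all other parameters fixed. We write $U\approx V$ if the quadratic Wasserstein distance satisfies $W_2(U,V)=o(\sqrt n)$. This relation is transitive. It is preserved by fixed linear maps and by adding the same independent vector to both sides.

We use three published facts.
\begin{enumerate}
\item[(F1)] $W_2(U,\sigma Z)^2\leq2\sigma^2D(U\|\sigma Z)$ \cite{Tal}.
\item[(F2)] For finitely supported $X$, the information $I(X;\mathsf GX+Z)$ depends on the matrix $\mathsf G$ only through $\mathsf G^T\mathsf G$, and is a nondecreasing concave function of $\mathsf G^T\mathsf G$ \cite{Lam,RPD}.
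\item[(F3)] Let $V^n$ be i.i.d.\ over the field $\mathcal F_q$, and let $\mathsf H$ be an independent uniform $\ell\times n$ matrix with $\limsup\frac\ell n\log q<H(V)$. Then the law of $\mathsf HV^n$ given $\mathsf H$ is within expected total variation $o(1)$ of uniform. This is the leftover hash lemma \cite{HILL} applied to the typical set.
\end{enumerate}

\subsection{Problem statement}\label{SubSec:Problem}
Receiver $k\in\{1,\dots,K\}$ observes
\[
Y_k=X_k+\sum_{j\neq k}g_{kj}X_j+Z_k,
\]
where the gains are real and $Z_k$ is white Gaussian noise of unit variance.

\begin{definition}
A code maps independent uniform messages $M_1,\dots,M_K$ to codewords $X_j(M_j)\in\mathbb R^n$ with $\|X_j\|^2\leq nP_j$, where $P_j>0$. Receiver $k$ estimates $M_k$ from $Y_k$. The capacity region is the closure of the set of rate tuples achievable with vanishing average error probability.
\end{definition}

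\begin{definition}
The channel is \textit{interference-free} if its capacity region contains $(\C(P_1),\dots,\C(P_K))$.
\end{definition}

The capacity region of an interference-free channel is the box with this vertex. Our aim is to decide which channels are interference-free. The channel is \textit{symmetric} if all $g_{kj}=g$ and all $P_j=P$. It is \textit{many-to-one} if only one receiver hears interference.

\subsection{Sums of nested coset codewords}\label{SubSec:Cosets}
The following count is informal and serves as motivation. In \cite{PadPra}, the encoders use cosets of one linear code. Each message selects a coset of a subcode, from which the encoder picks a word that is typical for a prescribed variable $V_j$. With redundancy $r$ nats per symbol, the rate is $H(V_j)-r$. A sum of $m$ codewords again lies in a single coset, so it takes at most about $\exp\{n(H(V_1+\dots+V_m)-r)\}$ typical values.

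For finely quantized Gaussian $V_j$ of equal variance, $H(V_1+\dots+V_m)-H(V_1)$ is close to $\frac12\log m$. Thus $m$ users at rate $\C(P)$ create interference of rate $\C(P)+\frac12\log m$, in place of $m\C(P)$. A receiver that treats its own signal as noise can remove this interference if
\[
\C(P)+\tfrac12\log m\leq\C\big(mg^2P/(1+P)\big).
\]
With $m=K-1$, this is the condition in the abstract. The difficulty is to show that $\frac12\log m$ cannot be reduced. The entropy power inequality says nothing here, because codewords are discrete.

\section{Nested coset codes attain the very strong interference threshold}\label{Sec:Threshold}
Definition \ref{Defn:Conditions} and theorem \ref{Thm:Threshold} state the criterion for general gains and powers. Examples follow the proof.

\begin{definition}\label{Defn:Conditions}
Let $\mathcal J_k=\{j\neq k:g_{kj}\neq0\}$. Receiver $k$ meets the \textit{sum condition} if $\mathcal J_k$ is empty or
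\begin{equation}\label{Eqn:SumCondition}
\frac1{1+P_k}+\frac1{\sum_{j\in\mathcal J_k}g_{kj}^2P_j}\geq\max_{j\in\mathcal J_k}\frac{1+P_j}{g_{kj}^2P_j}.
\end{equation}
It is \textit{balanced} if $|\mathcal J_k|\leq1$ or
\[
\min_{j\in\mathcal J_k}g_{kj}^2P_j\geq\varphi\max_{j\in\mathcal J_k}g_{kj}^2.
\]
The gains are of \textit{product form} if there are reals $a_k$ and $b_j\neq0$ with $g_{kj}=a_kb_j$ for all $j\neq k$.
\end{definition}

\begin{thm}\label{Thm:Threshold}
(a) In any interference-free channel, every balanced receiver meets the sum condition.

(b) If the gains are of product form and every receiver meets the sum condition, then the channel is interference-free.
\end{thm}

The symmetric channel has gains of product form, and its receivers are balanced when $P\geq\varphi$. The two parts therefore meet.

\begin{cor}\label{Cor:Symmetric}
Let $K\geq2$, $g\neq0$ and $P\geq\varphi$. The symmetric channel is interference-free if and only if
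\begin{equation}\label{Eqn:Threshold}
g^2\geq\frac{1+P}{P}\Big(1+P-\frac1{K-1}\Big).
\end{equation}
\end{cor}

We first explain the converse. Let $X_1,X_2$ be capacity achieving codewords of power $P$. To show that their sum is large, we show that it leaves little uncertainty about $X_1$. Give the receiver an extra look $X_1+\sqrt tZ$, with $1/t=1-1/P$. Combining it with the sum produces
\[
X_1+\big(X_2/P+\sqrt{1-1/P}\,Z\big).
\]
The bracket has unit variance. It is also a scaled copy of $X_2$ in noise of variance $P^2-P$. A capacity achieving codeword in noise of variance at least one looks Gaussian, and $P^2-P\geq1$ is the condition $P\geq\varphi$. The bracket then acts as the channel noise for which $X_1$ was designed, and $X_1$ is revealed. The extra look supplied at most $\C(P/2t)=\C(P)-\frac12\log2$ nats per symbol. So the sum had already supplied $\frac12\log2$, exactly as it does for coset codes.

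\begin{IEEEproof}[Proof of (a)]
Call a sequence of finitely supported, zero mean vectors $A\in\mathbb R^n$ \textit{$(Q,N)$-good} if $\E\|A\|^2\leq nQ$ and
\[
I(A;A+\sqrt NZ)\geq n\C(Q/N)-o(n).
\]
We rely on the following lemma, proved in appendix \ref{Sec:ProofOfSum}.

\begin{lemma}\label{Lem:Sum}
Let $A_1,\dots,A_m$ be independent, with $A_j$ being $(Q_j,N_j)$-good. Assume $m=1$ or $Q_1\geq\varphi\max_jN_j$. Put $S=\sum_jA_j$ and $\Sigma=\sum_jQ_j$. For each $s\in(0,N_1]$,
\[
\frac1nI(S;S+\sqrt sZ)\geq\C\Big(\frac{Q_1}{N_1}\Big)+\frac12\log\frac{\Sigma+s}{Q_1+s}-o(1).
\]
\end{lemma}

Take a sequence of codes with rates tending to $\C(P_j)$ and vanishing error probability. Subtract from each $X_j$ its mean. This changes no mutual information and does not increase $\E\|X_j\|^2$. By data processing and Fano's inequality,
\begin{equation}\label{Eqn:Fano}
I(X_j;X_j+Z)\geq I(X_j;Y_j)\geq n\C(P_j)-o(n).
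\end{equation}
Thus $X_j$ is $(P_j,1)$-good.

Fix a balanced receiver $k$ with $\mathcal J_k$ nonempty. For $j\in\mathcal J_k$, the vector $A_j=g_{kj}X_j$ is $(Q_j,N_j)$-good with $Q_j=g_{kj}^2P_j$ and $N_j=g_{kj}^2$. Put $\tau_j=Q_jN_j/(Q_j+N_j)$, and relabel the interferers so that $\tau_1$ is the least. Let $S$ and $\Sigma$ be as in lemma \ref{Lem:Sum}, and let $F(s)=I(S;S+\sqrt sZ)$.

We begin with an upper bound on $F$. Lemma \ref{Lem:GoodIsGaussian} of appendix \ref{Sec:ProofOfSum} gives $X_k+Z\approx\sqrt{1+P_k}\,Z$. Hence, by lemma \ref{Lem:Continuity},
\[
h(Y_k)\leq h(S+\sqrt{1+P_k}\,Z)+o(n).
\]
By (\ref{Eqn:Fano}), $h(Y_k)\geq h(S+Z)+n\C(P_k)-o(n)$. Together these say that $F(1)-F(1+P_k)\leq o(n)$. By (F2), $F$ is concave in $1/s$. So for each fixed $s\leq1$,
\begin{align*}
F(s)&\leq F(1)+\frac{1/s-1}{1-1/(1+P_k)}\big(F(1)-F(1+P_k)\big)\\
&\leq F(1+P_k)+o(n)\leq n\C\Big(\frac{\Sigma}{1+P_k}\Big)+o(n).
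\end{align*}

Since the receiver is balanced, lemma \ref{Lem:Sum} applies. Compare the two bounds, let $n\to\infty$, and then let $s\to0$. As $\C(Q_1/N_1)=\frac12\log(Q_1/\tau_1)$, we obtain
\[
\frac{\Sigma}{\tau_1}\leq1+\frac{\Sigma}{1+P_k}.
\]
Division by $\Sigma$ gives (\ref{Eqn:SumCondition}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of (b)]
We use the nested coset codes of \cite{PadPra}, described by parity checks and analyzed by the method of \cite{YAG}. Put
\[
Q_j=b_j^2P_j,\qquad\tau_j=\frac{Q_j}{1+P_j},\qquad
\frac1{v_k}=\frac1{\sum_{j\neq k}Q_j}+\frac{a_k^2}{1+P_k}.
\]
When $a_k\neq0$, the sum condition reads $v_k\leq\min_{j\neq k}\tau_j$.

We first choose the input distributions. Fix a small $\epsilon>0$. Let $\tilde V_j$ be $\mathcal N(0,Q_j)$, conditioned on a bounded symmetric interval so large that $h(\tilde V_j)\geq\frac12\log(2\pi eQ_j)-\epsilon$. Let $V_j$ be the integer nearest to $\tilde V_j/\delta$, and let $X_j=\delta V_j/b_j$. The $V_j$ are independent with zero mean, and $H(V_j)\geq h(\tilde V_j)-\log\delta$. For small $\delta$ we have $\E X_j^2<P_j$. Choose a prime $q$ larger than $2K\max_j|V_j|$. Then $V_j$ and $S_k=\sum_{j\neq k}V_j$ are determined by their residues in $\mathcal F_q$.

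Suppose $V$ is integer valued and $\delta V$ can be estimated from $Y$ with mean square error at most $v$. Adding to $V$ an independent uniform variable on $[-\frac12,\frac12]$ and applying the Gaussian maximum entropy bound gives
\[
H(V|Y)\leq\rho(v):=\tfrac12\log\big(2\pi e(v/\delta^2+1/12)\big).
\]
Linear estimation therefore yields
\begin{equation}\label{Eqn:Equivocations}
H(V_k|X_k+Z_k)\leq\rho(\tau_k),\qquad H(S_k|Y_k)\leq\rho(v_k).
\end{equation}

We next specify the codes. Choose integers $\ell_j,\ell_j'$ with
\begin{align*}
\tfrac{\ell_j}n\log q&\to\rho(\tau_j)+\epsilon,\\
\tfrac{\ell_j'}n\log q&\to R_j:=H(V_j)-\rho(\tau_j)-2\epsilon.
\end{align*}
Let $\mathsf H_j$ consist of the first $\ell_j$ rows of one uniform random matrix over $\mathcal F_q$, shared by all users. Let the $\mathsf H_j'$ be independent uniform $\ell_j'\times n$ matrices. The code of user $j$ is a coset $\{v:\mathsf H_jv=D_j\}$, where $D_j$ is known to all terminals. Message $M_j$ selects the subcoset on which $\mathsf H_j'v=M_j$.

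To analyze the decoders, suppose for the moment that $V_j^n$ is i.i.d., and \textit{define} $D_j=\mathsf H_jV_j^n$ and $M_j=\mathsf H_j'V_j^n$. Consider receiver $k$ with $a_k\neq0$, and let $i\neq k$ have the fewest checks $\ell_i$. Adding the first $\ell_i$ entries of the $D_j$, $j\neq k$, gives $\mathsf H_iS_k^n$, as in \cite{KorMar}. The receiver lists all $s^n$ with
\[
p(s^n|Y_k^n)\geq\exp\{-n(H(S_k|Y_k)+\epsilon/2)\}
\]
and picks one with this syndrome. The list has at most $\exp\{n(H(S_k|Y_k)+\epsilon/2)\}$ members, and contains $S_k^n$ with probability $1-o(1)$. Any other member has the right syndrome with probability $q^{-\ell_i}$. By (\ref{Eqn:Equivocations}) and the sum condition,
\[
\lim\tfrac{\ell_i}n\log q\geq\rho(v_k)+\epsilon\geq H(S_k|Y_k)+\epsilon,
\]
so this step fails with probability $o(1)$. The receiver subtracts $a_k\delta S_k^n$ and is left with $X_k^n+Z_k^n$. A receiver with $a_k=0$ starts here. By (\ref{Eqn:Equivocations}), the same rule recovers $V_k^n$ from $D_k$, and with it $M_k$. The power constraints also hold with probability $1-o(1)$.

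In actual operation, the $D_j$ and $M_j$ are independent and uniform. Encoder $j$ draws $V_j^n$ from its conditional law given $(D_j,M_j)$ and the matrices, and chooses arbitrarily if that law is undefined. We have $\frac{\ell_j+\ell_j'}n\log q\to H(V_j)-\epsilon$, and the pairs $(D_j,M_j)$ above are independent given the matrices. By (F3), the two experiments are within total variation $o(1)$. So a decoding error or a power violation still has probability $o(1)$. Fix matrices, cosets and encoder choices for which this holds, and replace every codeword that violates its power constraint by zero. Finally,
\[
R_j\geq\tfrac12\log\frac{Q_j}{\tau_j+\delta^2/12}-3\epsilon,
\]
which tends to $\C(P_j)$ as $\delta,\epsilon\to0$.
\end{IEEEproof}

\begin{example}
Take the symmetric channel with $K=3$ and $P=2$. The two-user bound requires $g^2\geq3$. Decoding both interferers works for $g^2\geq6$, and the condition of \cite{SJVJ} is $g^2\geq4.5$. The exact threshold is $3.75$. For $K=11$ it is $4.35$.
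\end{example}

\begin{example}
Every many-to-one channel whose interferers have nonzero gains is of product form. Let a user of power $P_0$ hear two interferers of power $10$, with squared gains $c$ and $2c$. Its receiver is balanced. By theorem \ref{Thm:Threshold}, the channel is interference-free if and only if $c\geq\frac{16}{15}(1+P_0)$. Decoding both interferers needs $c\geq4(1+P_0)$.
\end{example}

\begin{example}\label{Ex:LowSNR}
Some lower bound on $P$ is indispensable in corollary \ref{Cor:Symmetric}. For $K=3$, the right side of (\ref{Eqn:Joint}) is $(1+P)(2+P)/2$. It is smaller than the right side of (\ref{Eqn:Threshold}) exactly when $P<1$. For three users, the validity of (\ref{Eqn:Threshold}) is thus undecided only for $1\leq P<\varphi$.
\end{example}

\section{Two layer technique for the many-to-one channel}\label{Sec:TwoLayers}
We now move below the threshold. Consider users $0,1,\dots,m$ with
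\[
Y_0=X_0+g\sum_{j=1}^mX_j+Z_0,\qquad Y_j=X_j+Z_j\quad(j\geq1),
\]
where $P_1=\dots=P_m=P$. User $0$ will send two layers, as in rate splitting \cite{RimUrb}. One is decoded before the sum of the interferers and the other after it.

\begin{definition}
Let $R^*$ be the largest $R_0$ for which $(R_0,\C(P),\dots,\C(P))$ lies in the capacity region. Let
\[
\gamma_m=\Big(1+\frac1P\Big)\Big(1+\frac{m^2-1}{6m}\Big)-\frac1{mP}.
\]
\end{definition}

\begin{thm}\label{Thm:Corner}
Assume $P\geq4$, or $m=2$ and $P\geq\varphi$. If $g^2\geq\gamma_m$, then
\[
R^*=\min\Big\{\C(P_0),\ \frac12\log\frac{1+P_0+mg^2P}{m(1+P)}\Big\}.
\]
\end{thm}

\begin{IEEEproof}
User $0$ is no longer at full rate, so we cannot pass to vanishing noise as before. The following lemma, proved in appendix \ref{Sec:ProofOfNoisySum}, gives the full $\frac12\log m$ at a fixed noise level.

\begin{lemma}\label{Lem:NoisySum}
Assume $P\geq4$, or $m=2$ and $P\geq\varphi$. If $X_1,\dots,X_m$ are independent and $(P,1)$-good, then their sum $S$ satisfies
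\[
I(S;\sqrt{\gamma_m}\,S+Z)\geq n\C(P)+\tfrac n2\log m-o(n).
\]
\end{lemma}

For the converse, center the codewords. The interferers are $(P,1)$-good by (\ref{Eqn:Fano}). Fano's inequality gives
\begin{align*}
nR_0-o(n)&\leq h(Y_0)-h(gS+Z)\\
&\leq n\C(P_0+mg^2P)-I(S;gS+Z).
\end{align*}
Since $g^2\geq\gamma_m$, the last information is at least $\frac n2\log(m(1+P))-o(n)$. Clearly also $R_0\leq\C(P_0)$.

For achievability, let $\gamma=1+1/P-1/(mP)$, so that $\gamma\leq\gamma_m\leq g^2$. Put
\[
P''=\min\{P_0,\ g^2/\gamma-1\},\qquad P'=P_0-P''.
\]
User $0$ sends the sum of two independent layers of powers $P'$ and $P''$, omitting a layer of zero power. Each layer is coded like a separate user in the proof of theorem \ref{Thm:Threshold}(b).

Receiver $0$ first decodes the layer of power $P'$. Everything else has power at most $u=1+P''+mg^2P$, so linear estimation of this layer has error at most $v'=P'u/(P'+u)$. Redundancy $\rho(v')+\epsilon$ suffices, and the rate of the layer approaches $\C(P'/u)$. After subtraction we have a many-to-one channel with $P''$ in place of $P_0$. It meets the sum condition because $g^2\geq\gamma(1+P'')$. Hence user $0$ achieves $\C(P'/u)+\C(P'')$ while the others achieve $\C(P)$.

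If $P'=0$, this rate is $\C(P_0)$. Otherwise $g^2=\gamma(1+P'')$, so $u=(1+P'')\,m(1+P)$, and the rate is the second term of the minimum.
\end{IEEEproof}

\begin{remark}
For two interferers, $\gamma_2=\frac54+\frac3{4P}$. Theorem \ref{Thm:Corner} then covers all of the strong interference range $g^2\geq1$ except a short initial interval. With $P=P_0=15$ and $g^2=4$, it gives $R^*=\frac12\log_2 4.25$, about $1.04$ bits. Treating interference as noise yields $0.08$ bits. Revealing one interferer to the receiver gives only the upper bound $1.12$ bits.
\end{remark}

\appendices
\section{A lower bound on the information in a sum}\label{Sec:ProofOfSum}
We prove lemma \ref{Lem:Sum}. The main step is lemma \ref{Lem:OneStep}. It is preceded by two lemmas that are variants of results in \cite{PolWu}, included with proofs for completeness.

\begin{lemma}\label{Lem:Continuity}
Let $V=B+\sigma Z\in\mathbb R^d$, and let $U\in\mathbb R^d$ have a density. Assume both have finite second moments, and put $W=W_2(U,V)$. Then
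\[
h(U)\leq h(V)+\sqrt d\,W/\sigma+W^2/(2\sigma^2).
\]
In particular, let $d=O(n)$ and $U\approx V$. If each of $U,V$ contains an independent white Gaussian summand of fixed positive variance, then $h(U)=h(V)+o(n)$.
\end{lemma}
\begin{IEEEproof}
Let $\psi=-\log p_V$. Up to a constant, $\psi(v)-\|v\|^2/(2\sigma^2)$ equals
\[
-\log\E\exp\big\{(2\langle v,B\rangle-\|B\|^2)/(2\sigma^2)\big\},
\]
which is concave in $v$. Hence
\[
\psi(u)\leq\psi(v)+\langle\nabla\psi(v),u-v\rangle+\|u-v\|^2/(2\sigma^2).
\]
Moreover $\nabla\psi(V)=\E[Z|V]/\sigma$, so $\E\|\nabla\psi(V)\|^2\leq d/\sigma^2$. Take expectations under an optimal coupling, apply the Cauchy-Schwarz inequality, and use $h(U)\leq\E\psi(U)$.
\end{IEEEproof}

\begin{lemma}\label{Lem:GoodIsGaussian}
Let $A_1,\dots,A_r$ be independent, with $A_j$ being $(Q_j,N_j)$-good. If $N\geq\max_jN_j$, then
\[
A_1+\dots+A_r+\sqrt NZ\approx\sqrt{Q_1+\dots+Q_r+N}\,Z.
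\]
\end{lemma}
\begin{IEEEproof}
Since $\E\|A_j\|^2\leq nQ_j$, the divergence of $A_j+\sqrt{N_j}Z$ from $\sqrt{Q_j+N_j}\,Z$ is at most
\[
n\C(Q_j/N_j)-I(A_j;A_j+\sqrt{N_j}Z)\leq o(n).
\]
By (F1), $A_j+\sqrt{N_j}Z\approx\sqrt{Q_j+N_j}\,Z$. Adding independent noise extends this to every noise variance at least $N_j$. Now absorb $A_1,\dots,A_r$ into the noise one at a time.
\end{IEEEproof}

\begin{lemma}\label{Lem:OneStep}
Let $A$ be $(Q,N)$-good. Let $B$ be independent of $A$ and of zero mean, with $\E\|B\|^2\leq nQ_B$ and
\[
B+\sqrt{N_B}Z\approx\sqrt{Q_B+N_B}\,Z.
\]
If $Q_B\geq\varphi\max\{N,N_B\}$, then for every $s>0$,
\[
I(A;A+B+\sqrt sZ)\geq n\C\Big(\frac Q{Q_B+s}\Big)-o(n).
\]
\end{lemma}
\begin{IEEEproof}
Put $u=Q_B+s$, and define $t>0$ by $1/t=1/N-1/u$. Let
\[
Y=A+B+\sqrt sZ,\qquad Y'=A+\sqrt tZ'.
\]
Then
\[
\frac NuY+\frac NtY'=A+E,\qquad E=\frac Nu\big(B+\sqrt{s'}Z''\big),
\]
where $s'=s+u^2/t$ and $\sqrt{s'}Z''=\sqrt sZ+(u/\sqrt t)Z'$. We have
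\[
s'\geq u\Big(\frac uN-1\Big)\geq\varphi(\varphi-1)N_B=N_B.
\]
The hypothesis on $B$ therefore gives $E\approx\frac Nu\sqrt{Q_B+s'}\,Z$. The variance on the right is $N^2(1/u+1/t)=N$. So $E\approx\sqrt NZ$ and $A+E\approx A+\sqrt NZ$. Applying lemma \ref{Lem:Continuity} to both,
\begin{equation}\label{Eqn:BothLooks}
I(A;Y,Y')\geq h(A+E)-h(E)\geq n\C(Q/N)-o(n).
\end{equation}

Next let $\lambda=Q/(Q+u)$ and $v=Qu/(Q+u)$. Then $\E\|A-\lambda Y\|^2\leq nv$, so
\begin{equation}\label{Eqn:ExtraLook}
I(A;Y'|Y)\leq h(Y'-\lambda Y)-h(\sqrt tZ')\leq n\C(v/t).
\end{equation}
Finally,
\[
1+\frac vt=v\Big(\frac1Q+\frac1u+\frac1t\Big)=\frac{1+Q/N}{1+Q/u}.
\]
Subtracting (\ref{Eqn:ExtraLook}) from (\ref{Eqn:BothLooks}) proves the claim.
\end{IEEEproof}

We can now prove lemma \ref{Lem:Sum}. Let $S_r=A_1+\dots+A_r$, $\Sigma_r=Q_1+\dots+Q_r$ and $F_r=I(S_r;S_r+\sqrt sZ)$. Since $s\leq N_1$, we have $F_1\geq n\C(Q_1/N_1)-o(n)$. For $r\geq2$, independence and the chain rule give
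\[
F_r=F_{r-1}+I(A_r;A_r+S_{r-1}+\sqrt sZ).
\]
By lemma \ref{Lem:GoodIsGaussian}, the vector $B=S_{r-1}$ satisfies the hypotheses of lemma \ref{Lem:OneStep} with $N_B=\max_jN_j$ and $Q_B=\Sigma_{r-1}\geq Q_1\geq\varphi N_B$. Hence
\[
F_r-F_{r-1}\geq\frac n2\log\frac{\Sigma_r+s}{\Sigma_{r-1}+s}-o(n).
\]
Summing over $r=2,\dots,m$ completes the proof.

\section{The sum at a fixed noise level}\label{Sec:ProofOfNoisySum}
We prove lemma \ref{Lem:NoisySum}. Let $X=(X_1,\dots,X_m)$. For a positive semidefinite $m\times m$ matrix $\Gamma$, put $\Info(\Gamma)=I(X;\mathsf GX+Z)$, where $\mathsf G^T\mathsf G=\Gamma$ and $\mathsf G$ acts at each time index. By (F2), $\Info$ is well defined and concave. We find $m$ observations that each carry $m\C(P)$ nats per symbol. Their average splits into a look at the sum and a look at the directions orthogonal to it.

\begin{lemma}\label{Lem:Triangular}
Let $\mathsf L$ be lower triangular with unit diagonal, possibly after reordering its rows and columns. Assume $\|x\|^2\leq(1+P)\|\mathsf Lx\|^2$ for all $x\in\mathbb R^m$. Then
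\[
\Gamma=\big((1+P)\mathsf L^T\mathsf L-\mathsf I\big)/P
\]
is positive semidefinite, and $\Info(\Gamma)=mn\C(P)+o(n)$.
\end{lemma}
\begin{IEEEproof}
Semidefiniteness restates the assumption. After relabeling, we may take $\mathsf L$ to be triangular. Let $\mathsf g_1,\dots,\mathsf g_m$ be the columns of $\mathsf G$, and let $\mathsf K_j=\mathsf I+P\sum_{i>j}\mathsf g_i\mathsf g_i^T$.

The determinant of $\mathsf K_j$ is the principal minor of $\mathsf I+P\Gamma=(1+P)\mathsf L^T\mathsf L$ on the indices $i>j$. By triangularity it equals $(1+P)^{m-j}$. Therefore
\[
1+P\,\mathsf g_j^T\mathsf K_j^{-1}\mathsf g_j=\frac{\det\mathsf K_{j-1}}{\det\mathsf K_j}=1+P,
\]
and $\mathsf K_j^{-1/2}\mathsf g_j$ is a unit vector. After whitening and a rotation, $\mathsf g_jX_j+\mathsf K_j^{1/2}Z$ thus consists of $X_j$ in unit noise, together with independent pure noise. Lemma \ref{Lem:GoodIsGaussian} gives
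\[
\mathsf g_jX_j+\mathsf K_j^{1/2}Z\approx\mathsf K_{j-1}^{1/2}Z.
\]
Using this for $j=m,\dots,1$ yields $\mathsf GX+Z\approx\mathsf K_0^{1/2}Z$. Since $\mathsf K_0\succeq\mathsf I$, lemma \ref{Lem:Continuity} applies and gives $\Info(\Gamma)=\frac n2\log\det\mathsf K_0+o(n)$.
\end{IEEEproof}

Write $p_j=x_1+\dots+x_j$. For $1\leq i\leq m$, let the rows of $\mathsf L_i$ be the linear forms
\[
p_1,\dots,p_{i-1},\quad p_m-p_{m-1},\dots,p_m-p_i,\quad p_m.
\]
In the variable order $x_1,\dots,x_{i-1},x_m,\dots,x_{i+1},x_i$, this matrix is lower triangular with unit diagonal.

Each $x_j$ with $j\neq i$ is a signed sum of at most two of these forms, and $x_i$ is a signed sum of at most three. Each form is used for at most two variables. By the Cauchy-Schwarz inequality, $\|x\|^2\leq5\|\mathsf L_ix\|^2$. For $m=2$, direct computation gives the constant $\varphi^2=1+\varphi$ in place of $5$. So lemma \ref{Lem:Triangular} applies to every $\mathsf L_i$. Let $\bar\Gamma$ be the average of the $m$ resulting matrices. By concavity,
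\begin{equation}\label{Eqn:Average}
\Info(\bar\Gamma)\geq mn\C(P)-o(n).
\end{equation}

For $j<m$, the form $p_j$ occurs in $m-j$ of the $\mathsf L_i$, and $p_m-p_j$ occurs in the other $j$. Hence
\[
\frac1m\sum_i\|\mathsf L_ix\|^2=\kappa p_m^2+\sum_{j<m}\Big(p_j-\frac jmp_m\Big)^2,
\]
where
\[
\kappa=1+\sum_{j<m}\frac jm\Big(1-\frac jm\Big)=1+\frac{m^2-1}{6m}.
\]
Write $\sum_{j<m}(p_j-\frac jmp_m)^2=x^T\mathsf Tx$ with $\mathsf T$ symmetric. Then $\mathsf T\ones=0$, where $\ones$ is the all-one vector. With $\Pi=\mathsf I-\ones\ones^T/m$, we get
\[
\bar\Gamma=\gamma_m\ones\ones^T+\Gamma_\perp,\qquad
\Gamma_\perp=\big((1+P)\mathsf T-\Pi\big)/P.
\]
The matrix $\Gamma_\perp=\Pi\bar\Gamma\Pi$ is positive semidefinite. So $\bar\Gamma$ describes two observations of $X$ with independent noises, and
\begin{equation}\label{Eqn:Split}
\Info(\bar\Gamma)\leq I(S;\sqrt{\gamma_m}\,S+Z)+\Info(\Gamma_\perp).
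\end{equation}

It remains to bound $\Info(\Gamma_\perp)$. The $X_j$ are independent and centered, so their time-averaged covariance matrix is at most $P\mathsf I$. The Gaussian maximum entropy bound gives
\[
\Info(\Gamma_\perp)\leq\tfrac n2\log\det\big(\ones\ones^T/m+(1+P)\mathsf T\big).
\]
The map from $x$ to $\big((p_j-\frac jmp_m)_{j<m},\,p_m\big)$ has determinant one, so $\det(\ones\ones^T+\mathsf T)=1$. The matrix $\ones\ones^T+\mathsf T$ has eigenvalue $m$ along $\ones$. Hence $\mathsf T$ has determinant $1/m$ on the orthogonal complement of $\ones$, and
\[
\Info(\Gamma_\perp)\leq(m-1)\,n\,\C(P)-\tfrac n2\log m.
\]
Combining this with (\ref{Eqn:Average}) and (\ref{Eqn:Split}) proves lemma \ref{Lem:NoisySum}.

\section{Concluding Remarks}
Closure under addition was introduced as a way to keep a sum of codewords small. For capacity achieving Gaussian codes at $P\geq\varphi$, we have shown that nothing keeps it smaller. Three questions are left open. The first is the threshold for $P<\varphi$, where example \ref{Ex:LowSNR} shows that the answer must eventually change form. The second concerns gains that are not of product form. Theorem \ref{Thm:Threshold}(a) still applies to them, but one family of cosets need not align at all receivers at once. The third is the value of $R^*$ for $1<g^2<\gamma_m$.

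\end{document}
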